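# Mixing shifts of finite type with connected Pinsker factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov constructed a $\mathbb Z^2$ shift of finite type (SFT) that has a nontrivial zero entropy factor but no nontrivial zero-dimensional one. His example is not transitive. We construct topologically mixing examples in every dimension $d\ge2$. They come from a general theorem realizing prescribed systems, including irrational rotations and unipotent actions, as maximal zero entropy factors of SFTs. For subshifts with no nontrivial zero-dimensional zero entropy factor, we classify the possible maximal zero entropy factors completely.

## 1. Introduction

A *system* is a continuous action $T$ of $\mathbb Z^d$ on a nonempty compact metric space $(Y,\rho)$. It has *full support* if some invariant probability measure charges every nonempty open set. Transitivity and mixing are meant topologically. We write $|\cdot|$ for the sup norm and $(\sigma^ux)(v)=x(u+v)$ for the shift.

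Every system has a largest zero entropy factor, its *Pinsker factor* [3]. The system has *topologically completely positive entropy* (TCPE) if this factor is a point. It has *ZTCPE* if every zero-dimensional factor of zero entropy is a point. The space of components of a system is a zero-dimensional factor, so ZTCPE holds exactly when the Pinsker factor is connected.

### Previous results

Pavlov [9] constructed a $\mathbb Z$-subshift and a $\mathbb Z^2$-SFT with ZTCPE but not TCPE. Both factor onto the identity action on $[0,1]$, so neither is transitive. He also proved that the two notions coincide for $\mathbb Z$-SFTs, and that block gluing SFTs have TCPE.

Barbieri and García-Ramos [2] then stratified TCPE by an ordinal rank. Salo [11] realized all countable ranks by subshifts. Westrick [12] realized all computable ranks by $\mathbb Z^2$-SFTs. She also showed that TCPE is $\Pi^1_1$-complete for $\mathbb Z^2$-SFTs, which separates it again from ZTCPE.

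In another direction, zero entropy homeomorphisms are factors of subshifts [4], and many effective systems are factors of SFTs [1, 7]. These theorems do not make the given system the *largest* zero entropy factor. To my knowledge, no transitive SFT with ZTCPE but not TCPE was known.

### New results

**Theorem A.** *For every $d\ge2$ there is a mixing $\mathbb Z^d$-SFT with ZTCPE but not TCPE. For $d=2$, its Pinsker factor can be taken to be a unipotent action on the one-point compactification of $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$.*

By Pavlov's results, $d=1$ is impossible, and mixing cannot be replaced by block gluing.

Theorem A follows from a realization theorem. Call a $\mathbb Z^2$-system *efficient* if there are a constant $c\ge1$, finite sets $D_j$ ($j\ge1$) with $\mathbb Z^2$-actions, and maps $\iota:D_j\to Y$ with the following properties.

* **(E1)** $T^v$ is $(2+|v|)^c$-Lipschitz.
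* **(E2)** Every point is within $2^{-j}$ of $\iota D_j$. Also $\rho(\iota(v\cdot\lambda),T^v\iota\lambda)\le2^{-j}$ for $\lambda\in D_j$ and $|v|\le2^j$.
* **(E3)** The elements of $D_j$ are words of length polynomial in $j$. Membership in $D_j$, and $v\cdot\lambda$ for $|v|\le2^j$, are computable in time polynomial in $j$.
* **(E4)** There is a nondeterministic algorithm, running in time polynomial in $i+j+j'$, that takes $i,j,j'$, $\lambda\in D_j$ and $\mu\in D_{j'}$. It has an accepting run if $\rho(\iota\lambda,\iota\mu)\le2^{-i}$, and none if $\rho(\iota\lambda,\iota\mu)>c2^{-i}$.

Efficient systems have zero entropy. Indeed, for fixed $\varepsilon$, some $\iota D_j$ with $j=O(\log n)$ is $\varepsilon$-spanning over $[0,n)^2$.

**Theorem B.** *Every efficient $\mathbb Z^2$-system $Y$ with full support is the Pinsker factor of a $\mathbb Z^2$-SFT. The SFT is transitive if $Y$ is, and mixing if $Y$ is.*

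This covers the identity action on $[0,1]$, and so recovers Pavlov's theorem. It also covers all torus rotations by algebraic vectors. Some restriction on $Y$ is unavoidable, since there are only countably many SFTs, although efficiency is not claimed to be necessary. For subshifts we obtain a complete answer.

**Theorem C.** *Let $d\ge1$. A $\mathbb Z^d$-system $Y$ is the Pinsker factor of a subshift with ZTCPE if and only if it is connected, has zero entropy, and has full support. The subshift can be chosen transitive if $Y$ is, and mixing if $Y$ is. In particular, there is a mixing $\mathbb Z$-subshift with ZTCPE but not TCPE.*

### Method and credit

We draw a hierarchy on a deformable grid. Each vertex stores an approximation to $T^uy$, where $u$ is the actual position of the vertex in the lattice. The grid and the approximations can be changed locally, but $y$ cannot.

Deformable grids were used in [9, 12]. Sparse storage of orbit names is standard in the theory of symbolic extensions [4]. Our local rules use a variant of Robinson's hierarchy [10], disjoint subgrids as in [7], and computation in macrotiles as in [6]. The slots of Section 5 adapt an idea of Durand and Romashchenko [5], also used in [12]. We prove all the versions that we need.

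## 2. A criterion for the Pinsker factor

A set is *$R$-separated* if its distinct points are at distance at least $R$. Call a factor map $\pi:(X,\sigma)\to(Y,T)$ *flexible* if there is a family of *good pairs* $(O,V)$ of nonempty open sets $O\subset X$, $V\subset Y$ satisfying three conditions.

* **(G1)** For every finite list of good pairs $(O_i,V_i)$ there is $R$ with the following property. If $S\subset\mathbb Z^d$ is finite and $R$-separated, and $T^uy\in V_{i(u)}$ for all $u\in S$, then some $x\in\pi^{-1}(y)$ has $\sigma^ux\in O_{i(u)}$ for all $u\in S$.
* **(G2)** Every nonempty open $O\subset X$ belongs to a good pair.
* **(G3)** Every $y$ has a preimage $x_y$ such that every open $O\ni x_y$ belongs to a good pair $(O,V)$ with $y\in V$.

Taking $S=\{0\}$ in (G1) shows that $V\subset\pi(O)$ for every good pair.

**Proposition 1.** *Suppose $\pi$ is flexible and $Y$ has zero entropy and full support. Then $Y$ is the Pinsker factor of $X$. If $Y$ is transitive or mixing, so is $X$.*

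*Proof.* Let $\psi:X\to Z$ be a factor map that is not constant on some fibre $\pi^{-1}(y)$. We show that $h(Z)>0$.

Choose $x$ in this fibre with $\psi(x)\ne\psi(x_y)$. Choose open sets $U_0\ni\psi(x_y)$ and $U_1\ni\psi(x)$ with disjoint closures. By (G3) there is a good pair $(\psi^{-1}U_0,V_0)$ with $y\in V_0$. By (G2) there is a good pair $(\psi^{-1}U_1\cap\pi^{-1}V_0,V_1)$. Then $V_1\subset V_0$. Let $R$ be given by (G1) for these two pairs.

Let $\mu$ be a fully supported invariant measure on $Y$. For each $n$, some orbit visits $V_1$ at least $\mu(V_1)n^d$ times in $[0,n)^d$. The visit times contain an $R$-separated set $S$ of size at least $\mu(V_1)n^d/(2R)^d$. By (G1), every pattern of visits to $U_0$ and $U_1$ along $S$ occurs in $Z$. Thus $h(Z)>0$.

For the last assertion, take good pairs $(O_1,V_1)$ and $(O_2,V_2)$. By (G1), if $|u|$ is large and $V_1\cap T^{-u}V_2\ne\emptyset$, then $O_1\cap\sigma^{-u}O_2\ne\emptyset$. This proves the mixing statement. If $Y$ is transitive, Poincaré recurrence gives infinitely many $u$ with $V_1\cap T^{-u}V_2\ne\emptyset$, so $X$ is transitive. ∎

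## 3. Deformable grids

A *grid* is a map $p:\mathbb Z^d\to\mathbb Z^d$ such that $p(n)-10n$ is $1$-Lipschitz. Thus
$$9|n-n'|\le|p(n)-p(n')|\le11|n-n'|.$$
Write $\partial p(n)=(p(n+e_i)-p(n))_{i\le d}$. For a configuration $w$, let $[p,w]$ be the configuration with symbol $w(n)$ at $p(n)$ and a new blank symbol elsewhere. For all $u,q\in\mathbb Z^d$,
$$\sigma^u[p,w]=[\,p(q+\cdot)-u,\ \sigma^qw\,].\tag{1}$$
Any given finite part of $[p,w]$ is determined by the restriction of $(p,w)$ to a sufficiently large box.

**Lemma 2.** *The image of a grid comes within $6$ of every site. The configuration $[p,w]$ determines $(p,w)$ up to a translation of the variable $n$. If a set $\mathcal W$ of pairs is defined by a translation-invariant finite-range rule on $(\partial p,w)$, then $\{[p,w]:(p,w)\in\mathcal W\}$ is an SFT.*

*Proof.* Suppose $|v-p(n)|\ge7$. Let $s_i$ be the sign of the $i$th coordinate of $v-p(n)$ if that coordinate has absolute value at least $5$, and $0$ otherwise. Then $p(n+s)$ is strictly closer to $v$. This proves the first claim.

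The image $E$ of a grid therefore satisfies these local conditions:

* every site is within $6$ of $E$;
* $E$ is $9$-separated;
* for $u\in E$ and $|s|\le1$, there is a point $N_s(u)\in E$ within $1$ of $u+10s$.

Conversely, suppose these conditions hold. Separation makes $N_s(u)$ unique. It also gives $N_sN_t=N_tN_s$, and $N_sN_t=N_{s+t}$ when $|s+t|\le1$. So the $N_s$ generate a $\mathbb Z^d$-action on $E$ whose orbit maps are grids. Each orbit comes within $6$ of every site, so there is only one orbit. Hence $E$ is the image of a grid, which is unique once $p(0)$ is chosen.

Finally, $(\partial p,w)$ near $n$ can be read from $[p,w]$ near $p(n)$. So a finite-range rule on the former is a finite-range rule on the latter. ∎

**Lemma 3.** *Given finitely many grids $p_i$ and integers $r,L\ge1$, there is $R$ with the following property. Let $S$ be finite and $R$-separated, and assign to each $u\in S$ an index $i(u)$ and a coset of $L\mathbb Z^d$. Then there are points $n_u$ in these cosets, with disjoint boxes $n_u+[-r,r]^d$, and a grid $p$ such that*
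$$p(n_u+n)=u+p_{i(u)}(n)\qquad(u\in S,\ |n|\le r).$$

*Proof.* Choose $n_u$ in its coset with $|10n_u-u|\le10L$. On each box, the prescribed function $e(n)=p(n)-10n$ is $1$-Lipschitz and bounded by $C=10L+r+\max_i|p_i(0)|$. For large $R$ the boxes are more than $2C$ apart, so $e$ is $1$-Lipschitz on their union $U$. Extend each coordinate by $e_j(n)=\min_{n'\in U}(e_j(n')+|n-n'|)$. ∎

## 4. Subshifts: proof of Theorem C

**Necessity.** Let $X$ be a subshift with ZTCPE. Its Pinsker factor is connected and has zero entropy.

Suppose a nonempty cylinder were null for all invariant measures. Coding visits to it would give a nontrivial subshift factor whose only invariant measure is the point mass at the all-zero point. That factor would have zero entropy, a contradiction. So each nonempty cylinder is charged by some invariant measure. A countable convex combination gives $X$, and hence its factors, full support.

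**Sufficiency.** Let $Y$ have zero entropy. By Proposition 1, it suffices to construct a flexible map from a subshift onto $Y$.

Choose increasing powers of two $L_k\ge2^{k+1}$, for $k\ge0$, and put $b_k=(2^d-1)(L_k/2^{k+1})^d$. Since the entropy is zero, we can take $L_k$ so large that $Y$ has an open cover $(U_k(\lambda))_{\lambda\in\{0,1\}^{b_k}}$ with
$$\operatorname{diam}T^vU_k(\lambda)<2^{-k}\qquad(|v|\le17L_k).\tag{2}$$

Write $\mathbb Z_2$ for the $2$-adic integers. For $a\in(\mathbb Z_2)^d\setminus\mathbb Z^d$, define the level of $n\in\mathbb Z^d$ to be the largest $k$ with $n+a\equiv0\pmod{2^k}$. Put $\Gamma_k=\{n:n+a\equiv0\pmod{L_k}\}$. For $n\in\Gamma_k$, the cell $n+[0,L_k)^d$ has exactly $b_k$ sites of level $k$.

Choose such an $a$, a grid $p$, a point $y\in Y$, and labels $\lambda_k(n)$ satisfying
$$T^{p(n)}y\in U_k(\lambda_k(n))\qquad(k\ge0,\ n\in\Gamma_k).\tag{3}$$
Let $w$ record, at each site, the parity of its level and one further bit. On the level $k$ sites of the cell of $n\in\Gamma_k$, these bits spell $\lambda_k(n)$ in lexicographic order. Call $[p,w]$ a *code of $y$*. Let $X$ be the closure of the set of all codes.

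The parities determine $a$ modulo each $2^j$ from a bounded window. Indeed, the sites of level at least $j$ form $2^d$ classes modulo $2^{j+1}$. Exactly one class contains sites whose level has the parity of $j+1$, and it has one in every cube of side $2^{j+2}$.

By Lemma 2 we may normalize so that $|p(0)|\le6$. For each $k$, a bounded window of a code then determines the corner $n\in\Gamma_k$ of the cell containing $0$, its position $p(n)$, and its label. Since $|p(n)|\le17L_k$, (2) and (3) determine $y$ to within $2^{-k}$. So decoding is well defined and uniformly continuous. By (1) it extends to a factor map $\pi:X\to Y$.

Given an open set $O$ and a code $[p,w]\in O$ of $y$, choose a box $F$ on which agreement with $(p,w)$ forces a code to lie in $O$. The pattern $w|_F$ is determined by $a$ modulo some $L_K$ and finitely many labels. Let $V$ be the set of points satisfying (3) for these labels. It is open and contains $y$. Declare $(O,V)$ good. Then (G2) holds because codes are dense, and (G3) holds with $x_y$ any code of $y$.

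For (G1), let the given pairs come from data $(a_i,p_i,\lambda^i)$, and let $T^uy\in V_{i(u)}$ for $u\in S$. Fix any $a$. Apply Lemma 3 with $r$ large, $L$ a large $L_K$, and $n_u+a\equiv a_{i(u)}\pmod L$. Copy the finitely many relevant labels to their translates by $n_u$. They satisfy (3), because
$$T^{p(n_u+n)}y=T^{p_{i(u)}(n)}T^uy.$$
Choose all other labels to satisfy (3). By (1), the resulting code is as required.

This proves the classification. A connected mixing example for $d=1$ is given in Section 8. ∎

## 5. Infinitely many planes in one SFT

We now build an SFT carrying an infinite stack of interacting tilings. For (G2) it is essential that every finite pattern, even one from an exceptional limit configuration, can be reproduced in regular configurations. Lemma 6 provides this.

### 5.1. The skeleton

For $\xi\in\mathbb Z_2$ let $\nu(\xi)$ be its valuation, with $\nu(0)=\infty$. For $\xi\ne0$ let $\beta(\xi)\in\{1,3\}$ be $\xi/2^{\nu(\xi)}$ modulo $4$. For $\eta\neq0$ put
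$$E(\xi,\eta)=\big(\xi\bmod2,\ \ \eta\bmod2,\ \ \beta(\eta),\ \ \lfloor2\xi/2^{\nu(\eta)}\rfloor\bmod8\big),$$
where the floor discards fractional binary digits. Call the last entry the *counter*.

For $\xi,\eta\ne0$, let $\theta(\xi,\eta)$ be the Wang tile with east, west, north and south colours
$$E(\xi,\eta),\quad E(\xi-1,\eta),\quad E(\eta,\xi),\quad E(\eta-1,\xi).$$
Decorate it with the number $\Delta$ obtained by truncating $\nu(\xi)-\nu(\eta)$ to $[-2,2]$. These tiles form a finite set $\Theta$.

Crossing any tile from west to east has the following effects.

* **(T1)** The parity of $\xi$ changes. The parity of $\eta$ and the value $\beta(\eta)$ do not.
* **(T2)** If $\eta$ is odd, then $\Delta\ge0$ and the counter increases by $2$. If $\eta$ is even, the counter is unchanged when $\Delta=-2$ and increases by $1$ otherwise.
* **(T3)** When the counter increases, the new values $1,\dots,8$ correspond to $\Delta=-1,0,-1,1,-1,0,-1,2$. If $\Delta=0$, the new value is $2\beta(\xi)$.

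The same holds from south to north, with $\xi,\eta$ exchanged and $\Delta$ negated. In particular, each row and column of a tiling has a constant value of $\beta$.

Given $a=(a_1,a_2)\in(\mathbb Z_2)^2$, the *level* of column $i$ is $\nu(i+a_1)$, and that of row $j$ is $\nu(j+a_2)$. Call $a$ *regular* if all levels are finite. In that case $n\mapsto\theta(n+a)$ is a tiling.

**Lemma 4.** *Every $\Theta$-tiling determines, continuously and equivariantly, a unique $a$ with the following property. All parities, and the colours and values of $\Delta$ along every line of finite level, are given by the formulas above at $(\xi,\eta)=n+a$.*

*Proof.* The parities determine $a$ modulo $2$. Suppose $a$ has been determined modulo $2^{k+1}$, so that the lines of level less than $k$ are correct.

Consider a row of level $k$. We claim that $\Delta\ge0$ at every column of level at least $k$. For $k=0$ this is (T2). For $k\ge1$, the counter is unchanged at columns of level less than $k-1$, and increases to an odd value at columns of level $k-1$. Between two consecutive columns of level $k-1$ lies exactly one of level at least $k$. The counter must therefore increase there to an even value, and (T3) proves the claim.

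By symmetry, $\Delta=0$ where two lines of level $k$ cross. Along our row, the counter increases by $4$ between consecutive columns of level $k$. By (T3), their values of $\beta$ alternate. Exactly one lift of $a_1$ modulo $2^{k+2}$ makes these values correct, and likewise for $a_2$.

The counters on lines of level $k$ are now correct at their mutual crossings, and hence everywhere. By (T3), so are the values of $\Delta$. Each step reads a bounded window, which gives continuity. ∎

Fix $m\ge2$ such that every tile equals some $\theta(\xi,\eta)$ with $\nu(\xi),\nu(\eta)<m$. Put $M=2^m$. The formulas give $\theta(2\xi,2\eta)=\theta(\xi,\eta)$ when $\xi$ and $\eta$ are even. Consequently:

**(T4)** For every $K\ge0$, each tile with $\xi,\eta$ even equals some $\theta(\xi',\eta')$ with $mK<\nu(\xi'),\nu(\eta')<m(K+1)$.

### 5.2. Layered rules

Put $\mathbf 1=(1,1)$. Given $a$, define nested cosets
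$$G_k=\{n:\ n+a\equiv(1+M+\dots+M^k)\mathbf 1\pmod{2M^k}\}.$$
A *layered rule* consists of a finite set $B$, a subset $B^\uparrow$, and relations $R_1,R_2,R_\uparrow$ on $B$. A *solution* over $a$ is a sequence of maps $z_k:G_k\to B$ such that:

* $(z_k(n),z_k(n+2M^ke_i))\in R_i$ for $i=1,2$;
* $z_k(n)\in B^\uparrow$ exactly when $n\in G_{k+1}$;
* $(z_k(n),z_{k+1}(n))\in R_\uparrow$ for $n\in G_{k+1}$.

Call lines of level $mk$ *$k$-wires*, and crossings of two $k$-wires *$k$-nodes*. A $k$-node $n$ represents the point $n+(1+\dots+M^{k-1})\mathbf 1$ of $G_k$. Its *true address* is $(n+a)/M^k$ modulo $2M$. A $(k+1)$-node $n$ represents the same point as the $k$-node $n+M^k\mathbf 1$, whose true address is $(M+1)\mathbf 1$.

The $k$-wires cut the plane into *$k$-squares*. The two central lines of a $k$-square have level greater than $mk$. All other lines through its interior have level less than $mk$. Call the square a *slot* if both central lines have level less than $m(k+1)$.

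We define an SFT $W$ by adding a *data colour* to each edge of a $\Theta$-tiling. A data colour is either blank or *live*. A live colour specifies, for each of two *ends*, a symbol of $B$ and an address, which is a pair of odd residues modulo $2M$. We require that:

* on an edge crossed in direction $e_i$, the second address is the first plus $2e_i$, and the two symbols satisfy $R_i$;
* a symbol lies in $B^\uparrow$ exactly when its address is $(M+1)\mathbf 1$.

The *middle address* of the colour is the first address plus $e_i$. A line *passes* a site if its two edges there have the same data colour. The rules at each site are as follows.

**(W0)** All edges of lines of level $0$ are live.

**(W1)** If $\Delta=0$, the four edges are all blank or all live. In the live case, the four ends facing the site have the same address and symbol.

**(W2)** If $\Delta\ne0$, its sign distinguishes a lower-level line and a higher-level line. The lower line passes. If it is blank, the higher line passes too. If it is live, let $t$ be the even and $t'$ the odd coordinate of its middle address. There are three cases.

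* If $t\equiv0\pmod{2M}$, the higher line passes.
* If $t\equiv M\pmod{2M}$, the higher line passes and is live. If moreover the lower line is vertical and its top end has address $(M+1)\mathbf 1$, then the symbol of that end and the left symbol of the higher line satisfy $R_\uparrow$.
* If $t\not\equiv0\pmod M$, the higher line need not pass. Its edge on the positive side is blank if $t'+1\equiv0\pmod M$. Its edge on the negative side is blank if $t'-1\equiv0\pmod M$.

**(W3)** Consider the common address in (W1), or the middle address of a live lower line in (W2). If its first coordinate is $2^jo$ with $j<m$ and $o$ odd, then $o$ modulo $4$ is the value of $\beta$ on the column. The same holds for the second coordinate and the row.

A *filling* of a slot is a choice of four data colours satisfying the rules at its centre. The all-blank filling always exists.

**Lemma 5.** *Every $w\in W$ determines, continuously and equivariantly, a parameter $a$ and a solution $z$ over $a$. For regular $a$ and any solution $z$, the points of $W$ over $(a,z)$ correspond to arbitrary independent choices of a filling for each slot.*

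*Proof.* We show by induction on $k$ that lines of level at least $mk$ pass all lines of level less than $mk$, and that every $k$-wire has a live edge. For $k=0$ this is (W0).

Assume it holds for $k$. By (W2), a $k$-wire has constant data colour between consecutive $k$-nodes. By (W1), it is live throughout. So each $k$-node has an address and a symbol, and the symbols define a map $z_k$ satisfying $R_1$ and $R_2$.

The displayed and true addresses differ by a constant even vector modulo $2M$. Suppose a coordinate of this vector is nonzero, with valuation $i\in[1,m]$. Then (W3) fails where a $k$-wire crosses a line of level $mk+i-1$. So the displayed addresses are true.

By (W2), lines of level at least $m(k+1)$ pass the $k$-wires, and $(k+1)$-wires are live there.

Now consider a line of level strictly between $mk$ and $m(k+1)$. The $k$-wires cut it into segments. Each segment is central in a $k$-square and has constant data colour on each half. If the square is not a slot, the other central line has level at least $m(k+1)$. The last case of (W2) then makes both halves blank, so that other line passes. This completes the induction.

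The middle case of (W2) gives $R_\uparrow$, so $z$ is a solution.

Conversely, given regular $a$ and a solution $z$, colour the wires according to $z$ and the true addresses. Extend each filling along the four arms of its slot, and leave the remaining edges blank. The description just given shows that all the rules hold. ∎

**Lemma 6.** *Let $w\in W$ lie over $(a,z)$, and let $F$ be a box. There are $k_1$ and finitely many values $z_k(n)$, with $k<k_1$, such that the following holds. For every $K\ge k_1$ there is $a^*\equiv a\pmod{2M^K}$, together with prescribed fillings of finitely many slots of $a^*$, such that $w'|_F=w|_F$ whenever:*

* *$w'$ lies over $(a',z')$, with $a'$ regular and $a'\equiv a^*\pmod{2M^{K+1}}$;*
* *$z'$ has the given values, and $w'$ has the prescribed fillings.*

*Proof.* Choose $k_1$ so that $F$ meets no line of finite level at least $mk_1$. On the finite-level lines through $F$, the colours in $F$ are determined by $a$ modulo $2M^{k_1}$, finitely many values $z_k(n)$, and finitely many fillings of $k$-squares, all with $k<k_1$. Keep these data.

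For $K\ge k_1$, the box $F$ lies in the interior of a $K$-square $Q$. Let $q$ be its centre. Any infinite-level line meeting $F$ is a central line of $Q$. By (T4), the skeleton tile of $w$ at $q$ is some $\theta(\xi,\eta)$ with $mK<\nu(\xi),\nu(\eta)<m(K+1)$. Put $a^*=(\xi,\eta)-q$. Since $q+a\equiv0\pmod{2M^K}$, we have $a^*\equiv a\pmod{2M^K}$.

For $a'$ as in the statement, $Q$ is a slot with the same skeleton tile at $q$. Fill it with the data colours of $w$ at $q$.

In both configurations, the central lines cross only lines of level less than $mK$ inside $Q$, except at $q$. At those crossings $|\Delta|=2$, and the central lines keep their counters, values of $\beta$ and data colours. Their parities alternate. So the central lines agree throughout the interior of $Q$, and $w'|_F=w|_F$. ∎

## 6. Locally checkable labels

Let $Y$ be efficient. For a large constant $k_0$, write $\kappa=k+k_0$ and set
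$$L_k=2M^k3^\kappa,\qquad\delta_k=2^{-\kappa^3},\qquad H_k=(2+40L_k)^c.$$
Then $T^v$ is $H_k$-Lipschitz for $|v|\le40L_k$. Since $L_k\le2(3M)^\kappa$, for all large $k_0$ we have
$$40L_k\le2^{\kappa^3},\qquad20cH_{k+1}\delta_{k+1}\le\delta_k\qquad(k\ge0).\tag{4}$$

A *tower* is a nested sequence $\Gamma$ of cosets $\Gamma_k$ of $L_k\mathbb Z^2$. It determines a unique $a$ through $G_k=\Gamma_k+2M^k\mathbb Z^2$. Call it regular if $a$ is regular.

A *vertex* is a pair $(k,n)$ with $n\in\Gamma_k$. Its *parents* are all vertices $(k+1,n')$ with $|n-n'|\le L_{k+1}$. A *labelling* assigns to each vertex an element $\lambda_k(n)\in D_{\kappa^3}$.

Call a triple $(p,\Gamma,\lambda)$ *admissible* if the following test succeeds for each vertex $(k,n)$ and each parent $(k+1,n')$. The algorithm (E4), with $2^{-i}=4\delta_k$, must have an accepting run on the pair
$$\lambda_k(n),\qquad(p(n)-p(n'))\cdot\lambda_{k+1}(n').\tag{5}$$

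The *error* of a label relative to $y\in Y$ is $\rho(\iota\lambda_k(n),T^{p(n)}y)/\delta_k$. By (E2), a label of error less than $2$ is always available.

**Lemma 7.**

1. *If, relative to some $y$, a vertex has error less than $2$ and a parent has error less than $8c$, then their test succeeds.*
2. *For each admissible triple there is a point $y$ relative to which all errors are at most $6c$. It is the only point relative to which the errors are bounded.*

*Proof.* (1) By (E2) and (4), the images under $\iota$ of the two elements in (5) are at distance at most
$$2\delta_k+8cH_{k+1}\delta_{k+1}+\delta_{k+1}\le4\delta_k.$$

(2) A successful test and (E2) give
$$\rho\big(\iota\lambda_k(n),\,T^{p(n)-p(n')}\iota\lambda_{k+1}(n')\big)\le5c\delta_k.$$
Follow any chain of parents $n=n_k,n_{k+1},\dots$. Then $|p(n)-p(n_l)|\le22L_l$. Consider the points
$$T^{p(n)-p(n_l)}\iota\lambda_l(n_l),\qquad l\ge k.$$
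The distance from the $l$th to the next is at most $5c\delta_k$ for $l=k$, and at most $5cH_l\delta_l\le\delta_{l-1}/4$ for $l>k$. So they converge to a point within $6c\delta_k$ of $\iota\lambda_k(n)$. This point is $T^{p(n)}y$, where $y=\lim_lT^{-p(n_l)}\iota\lambda_l(n_l)$ depends only on the tail of the chain.

Choosing in each $\Gamma_l$ a point nearest to the origin gives a chain. Every vertex $(k,n)$ has a chain that eventually joins this one: choose points nearest to $n$ until $L_l$ is much larger than $|n|$, and then switch. So one point $y$ works for all vertices. Uniqueness follows from $H_k\delta_k\to0$, using the vertices nearest to the origin. ∎

The next lemma shows that a finite part of an admissible labelling is compatible with an open set of points. This is where we use the exact group action on $D_j$.

**Lemma 8.** *Let $(p,\Gamma,\lambda)$ be admissible, with associated point $y$, and let $K_0,r_0$ be given. There are $K>K_0$, finite sets $C_k\subset\Gamma_k$ for $k\le K$, and labels $\lambda^*$ on these sets, such that:*

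1. *for $k\le K_0$, the set $C_k$ contains $\Gamma_k\cap[-r_0,r_0]^2$, and $\lambda^*_k=\lambda_k$ on $C_k$;*
2. *for $k<K$, all parents of vertices in $C_k$ lie in $C_{k+1}$, and the corresponding tests succeed;*
3. *the following open set $V$ is nonempty: the points relative to which all labels $\lambda^*$ have error less than $8c$, and those on $C_K$ have error less than $2$.*

*If all errors of $\lambda$ relative to $y$ are less than $2$, we can arrange that $y\in V$.*

*Proof.* Put $C_k=\{n\in\Gamma_k:|n|\le r_0+2L_k\}$. Since $L_{k+1}=3ML_k$, the parents of vertices in $C_k$ lie in $C_{k+1}$. Choose $K>K_0$ with $L_{K-1}\ge r_0$. In the case described in the last sentence of the lemma, take $\lambda^*=\lambda$.

In general, let $n^*\in\Gamma_K$ be nearest to the origin. It is a parent of every vertex in $C_{K-1}$. Put $\mu=\lambda_K(n^*)$. Keep the labels below level $K$, and set
$$\lambda^*_K(n')=(p(n')-p(n^*))\cdot\mu\qquad(n'\in C_K).$$
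Then $(p(n)-p(n'))\cdot\lambda^*_K(n')=(p(n)-p(n^*))\cdot\mu$. So every test from $n\in C_{K-1}$ is identical to its original test against $n^*$, and succeeds.

Let $y^*=T^{-p(n^*)}\iota\mu$. Every $n$ in any $C_k$, $k\le K$, satisfies $|p(n)-p(n^*)|\le40L_K$. By (E2), the labels on $C_K$ have error at most $1$ relative to $y^*$. For $n\in C_k$ with $k<K$,
$$\rho(T^{p(n)}y,T^{p(n)}y^*)\le6cH_K\delta_K\le\delta_k,$$
so its error relative to $y^*$ is at most $6c+1<8c$. Thus $y^*\in V$. ∎

## 7. Proof of Theorem B

### 7.1. Enforcing admissibility

**Records.** The *entry* of a vertex $(k,n)$ consists of:

* the label $\lambda_k(n)$;
* the two vectors $p(n+L_ke_i)-p(n)$;
* a flag saying whether $n\in\Gamma_{k+1}$, and, if so, the label $\lambda_{k+1}(n)$.

The *table* of $(k,n)$ lists the $(6M+1)^2$ entries of level $k$ within distance $L_{k+1}$ of $n$. It determines the inputs of all tests (5) from this vertex, since $p(n)-p(n')$ is a signed sum of its vectors. The *record* of the vertex consists of $\kappa$ in unary, the table, and a *certificate* containing an accepting run for each test.

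Fix a deterministic one-tape Turing machine whose input is the record at $(k,n)$, the records of its right and upper neighbours, and the record at $(k+1,n)$ if that vertex exists. It checks that:

* the record is well formed, and its certificate is valid;
* neighbouring tables agree on their overlap;
* the central flag is correct;
* if $(k+1,n)$ exists, its record begins with $\kappa+1$, its label is the one named in the central entry, and each of its two vectors is the sum of the corresponding $3M$ vectors in the table.

By (E3) and (E4), correct records have length polynomial in $\kappa$, and the machine accepts them in time polynomial in $\kappa$. Neither the machine nor these polynomials depend on $k_0$.

Suppose all checks succeed, and the records of level $0$ have the correct $\kappa$ and correct central vectors. The overlap checks make every table entry equal to the central entry of the vertex it describes. By induction on $k$, all values of $\kappa$ and all vectors are correct. Hence the labels form an admissible triple.

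**Layers.** We implement these checks by a layered rule, together with a finite-range *base rule* on $(\partial p,z_0)$. Regard each $G_k$ as a copy of $\mathbb Z^2$. Within a layer we may use any finite-range rule, since a higher block recoding makes it nearest-neighbour.

*Cells.* Each layer has *inherited* and *own* marked rows and columns. Counters modulo $3$ make every third inherited line an own line. The base rule makes the inherited lines of layer $0$ equally spaced with period $3^{k_0-1}$. The relation $R_\uparrow$ copies the own marks of layer $k$ to the inherited marks of layer $k+1$.

Since $M$ is prime to $3$, the own lines of layer $k$ have period $3^\kappa$, measured in steps of $G_k$. Their crossings form a tower $\Gamma$, and every tower arises in this way. Each vertex $(k,n)$ is the lower left corner of a $3^\kappa\times3^\kappa$ *cell* of layer $k$.

*Inputs.* The bottom row of each cell carries its record, followed by blanks. One track copies this row up the columns of the cell, where it can also be read from the cell below. A second track copies it from the cell's diagonal along the rows, where it can be read from the cell to the left. The diagonal is marked by propagation from the corner. Further tracks reverse these routes and bring the records of the upper and right neighbours to the bottom row.

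The relation $R_\uparrow$ copies the record track and the own marks of layer $k+1$ to layer $k$. So the corner knows whether $(k+1,n)$ exists. If it does, its record appears at every $M$th position of the bottom row. The machine reads each record up to its terminating blank.

*Computation.* A last track contains the space-time diagram of the machine, started on the bottom row. The machine must accept without leaving the cell. The accepting configuration is then repeated up to the top row.

The base rule also checks the value of $\kappa$ and the central vectors in the records of level $0$. This has finite range, because those cells have a fixed size.

Fix $k_0$ so large that (4) holds and that $3^\kappa$ exceeds the polynomial time and space bounds for all $\kappa\ge k_0$. Every solution satisfying the base rule gives an admissible triple. Conversely, an admissible triple and an arbitrary choice of a valid certificate at each vertex determine such a solution. Each symbol $z_k(n)$ depends only on $\Gamma_{k+1}$ and finitely many records of levels $k$ and $k+1$.

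Let $W$ be the SFT of Section 5 for this layered rule. Let $\mathcal W$ be the set of pairs $(p,w)$, with $w\in W$, that satisfy the base rule. By Lemma 2,
$$X=\{[p,w]:(p,w)\in\mathcal W\}$$
is an SFT. By Lemma 5, every admissible triple with regular tower lifts to $\mathcal W$. The certificates and slot fillings of a lift can all be chosen independently.

### 7.2. The factor map

Let $\pi[p,w]$ be the point $y$ of Lemma 7. It is unchanged by translating the variable $n$. Replacing $p$ by $p-u$ replaces $y$ by $T^uy$. So $\pi$ is well defined and equivariant.

Normalize so that $|p(0)|\le6$. For each $k$, a bounded window determines the position and label of a level $k$ vertex nearest to the origin. These determine $y$ to within $6cH_k\delta_k$, which tends to $0$. Hence $\pi$ is continuous.

Given $y$, choose a grid, a regular tower, and labels of error less than $2$. By Lemma 7, the triple is admissible and its associated point is $y$. Let $x_y\in X$ be given by a lift. In particular, $\pi$ is onto.

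### 7.3. Flexibility

Let $O\subset X$ be open, and let $[p,w]\in O$ have triple $(p,\Gamma,\lambda)$. Make the following choices in order.

1. Choose a box $F$ on which agreement with $(p,w)$ forces a point of $X$ to lie in $O$.
2. Lemma 6 gives $k_1$ and finitely many symbols $z_k(n)$. These depend on finitely many records. Choose $K_0\ge k_1+1$ and $r_0$ so that the tables of these records are determined by $\Gamma_{K_0}$ and the restrictions of $p,\lambda_0,\dots,\lambda_{K_0}$ to $[-r_0,r_0]^2$.
3. Lemma 8 gives $K$, the sets $C_k$, the labels $\lambda^*$ and the open set $V$.
4. For this $K$, Lemma 6 gives $a^*$ and finitely many slot fillings. By the Chinese remainder theorem, choose a coset $\Gamma^*\subset\Gamma_K$ of $L_{K+1}\mathbb Z^2$ that induces $a^*$ modulo $2M^{K+1}$.

Declare $(O,V)$ good. Then (G2) holds. Property (G3) holds for the points $x_y$, by the last sentence of Lemma 8.

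To prove (G1), take finitely many good pairs, and attach an index $i$ to their data. Choose $r$ so that $[-r,r]^2$ contains all the boxes, vertices and slots chosen above. Let $L=\max_iL_{K_i+1}$, and let $R$ be given by Lemma 3.

Suppose $S$ is finite and $R$-separated, and $T^uy\in V_{i(u)}$ for $u\in S$. Fix a regular tower $\Gamma'$. Lemma 3 gives a grid $p'$ and points $n_u$, with disjoint boxes $n_u+[-r,r]^2$, such that, writing $i=i(u)$,
$$\Gamma'_{K_i+1}=n_u+\Gamma_i^*,\qquad p'(n_u+n)=u+p_i(n)\quad(|n|\le r).$$
For each $u$, copy the labels $\lambda^*$ of the $i(u)$th pair to their translates by $n_u$. Give every other vertex a label of error less than $2$ relative to $y$.

We have $T^{p'(n_u+n)}y=T^{p_i(n)}T^uy$ and $T^uy\in V_i$. So, relative to $y$, all labels have error less than $8c$, and the copied labels of top level $K_i$ have error less than $2$.

Tests from a copied vertex below its top level succeed by Lemma 8(2), because all its parents were copied too. All other tests succeed by Lemma 7(1). Thus the new triple is admissible, and its associated point is $y$.

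The tables selected in step 2 reappear, translated by $n_u$. Give them their original certificates, and give the translated slots of step 4 their prescribed fillings. These prescriptions do not conflict, because the boxes are disjoint. Make all other choices arbitrarily, obtaining $(p',w')\in\mathcal W$.

By Lemma 6, $\sigma^{n_u}w'$ agrees with $w_{i(u)}$ on $F_{i(u)}$. By (1), $\sigma^u[p',w']\in O_{i(u)}$ for every $u\in S$. This proves (G1).

So $\pi$ is flexible, and Proposition 1 proves Theorem B. ∎

## 8. Examples and proof of Theorem A

**Cubes and rotations.** The identity action on $[0,1]^r$ is efficient, with $D_j$ a dyadic net.

Let $T^vy=y+v_1\alpha_1+v_2\alpha_2$ on $\mathbb R^r/\mathbb Z^r$, where $\alpha_1,\alpha_2$ are computable in polynomial time, for instance algebraic. Take $D_j=2^{-3j}\mathbb Z^r/\mathbb Z^r$, and act by elements of $D_j$ within $2^{-3j}$ of $\alpha_1$ and $\alpha_2$. Then (E1)–(E4) hold. In particular, every such minimal rotation is the Pinsker factor of a transitive SFT.

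**The space of lattices.** Let $\mathcal L=\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^3$. Let $Y=\mathcal L\cup\{\infty\}$ be its one-point compactification. Let $T^v$ fix $\infty$ and act on $\mathcal L$ by
$$U_v=\begin{pmatrix}1&0&v_1\\0&1&v_2\\0&0&1\end{pmatrix}.$$
The space $Y$ is connected, and the Haar probability measure has full support.

The Howe–Moore theorem [8] says that the matrix coefficients of $\mathrm{SL}_3(\mathbb R)$ on the mean-zero subspace of $L^2(\mathcal L)$ vanish at infinity. Hence $T$ is mixing for Haar measure, and therefore topologically mixing.

**Lemma 9.** *This system is efficient.*

*Proof.* Let $\ell(\Lambda)$ be the least sup norm of a nonzero vector of $\Lambda$. By Minkowski's theorem, $\ell\le1$. Using the operator norm, put
$$\operatorname{dist}(\Lambda,\Lambda')=\min_{g\in\mathrm{SL}_3(\mathbb R),\ g\Lambda=\Lambda'}\log\big(1+\max(\|g-I\|,\|g^{-1}-I\|)\big).$$
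This is a compatible metric on $\mathcal L$; the triangle inequality follows from $1+\|gh-I\|\le(1+\|g-I\|)(1+\|h-I\|)$. The function $\log\ell$ is $1$-Lipschitz, and hence so is $\ell$. Therefore
$$\rho(\Lambda,\Lambda')=\min\{\operatorname{dist}(\Lambda,\Lambda'),\ \ell(\Lambda)+\ell(\Lambda')\},\qquad\rho(\Lambda,\infty)=\ell(\Lambda)$$
is a metric. By Mahler's compactness criterion, it induces the topology of $Y$.

*(E1).* Since $\|U_v^{\pm1}\|=1+|v|$, the map $T^v$ is $(1+|v|)^2$-Lipschitz.

*(E3).* Put $q=2^{Cj}$, where $C\ge2$ is a large integer. Let $D_j$ be the finite set of unimodular lattices contained in $q^{-1}\mathbb Z^3$, and let $\iota$ be the inclusion. This set is $T$-invariant. Encode $\Lambda$ by the Hermite normal form of $q\Lambda$. This is an integer matrix of determinant $q^3$, described by $O(j)$ bits. Membership and the action are computable in polynomial time by the Euclidean algorithm.

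*(E2).* Equivariance is exact, so only density needs proof. The point $\infty$ and all lattices with $\ell\le2^{-j-1}$ lie within $2^{-j}$ of $\operatorname{diag}(q^{-1},1,q)\mathbb Z^3$.

By Minkowski reduction, every other lattice is $A\mathbb Z^3$ with $A\in\mathrm{SL}_3(\mathbb R)$ and $\|A\|\le2^{O(j)}$. Gaussian elimination with complete pivoting uses signed transpositions and multipliers of size at most $1$. It leaves a diagonal matrix of determinant $1$ whose entries, and hence their inverses, are at most $2^{O(j)}$ in size.

A signed transposition is a product of three integer elementary matrices. The matrix $\operatorname{diag}(t,t^{-1})$ is a product of six elementary matrices with off-diagonal entries among $\pm1,\pm t,\pm t^{-1}$. So $A$ is a product of boundedly many matrices $I+tE_{rs}$, with $r\ne s$ and $|t|\le2^{O(j)}$.

Round each $t$ to a multiple of $2^{-C'j}$, for a large constant $C'$. The resulting product $A'$ has determinant $1$ and satisfies $\operatorname{dist}(A\mathbb Z^3,A'\mathbb Z^3)\le2^{-j}$. If $C$ is large enough, then $A'\mathbb Z^3\in D_j$.

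*(E4).* Given $A\mathbb Z^3$ and $A'\mathbb Z^3$, accept on guessing either of the following:

* a nonzero vector of norm at most $2^{-i}$ in each lattice;
* a matrix $\gamma\in\mathrm{SL}_3(\mathbb Z)$ such that $g=A'\gamma A^{-1}$ satisfies $\|g^{\pm1}-I\|\le2^{1-i}$.

Such witnesses have polynomial size and are checked by rational arithmetic. One exists if $\rho\le2^{-i}$, and the existence of one implies $\rho\le2^{1-i}$. Thus $c=2$ works. ∎

**Proof of Theorem A.** By Theorem B and Lemma 9, $Y$ is the Pinsker factor of a mixing $\mathbb Z^2$-SFT $X$. Since $Y$ is connected and is not a point, $X$ has ZTCPE but not TCPE.

For $d>2$, stack independent copies: let $X'=X^{\mathbb Z^{d-2}}$ and $Y'=Y^{\mathbb Z^{d-2}}$, with the last $d-2$ coordinates shifting the copies. Then $X'$ is a $\mathbb Z^d$-SFT. The system $Y'$ is connected, nontrivial, mixing and fully supported. It has zero entropy, as one sees by taking products of spanning sets.

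The product map $X'\to Y'$ is flexible. For good pairs, take products of good pairs over the copies indexed by $[-r,r]^{d-2}$, for any $r$, and allow the first set to be enlarged. Properties (G2) and (G3) hold copy by copy.

For (G1), take $R$ larger than $2r$ for all the values of $r$ involved, and at least the constant of (G1) for the finitely many constituent pairs. The points of $S$ that constrain any one copy then have $R$-separated projections to $\mathbb Z^2$. So (G1) applies in each copy separately. Proposition 1 finishes the proof. ∎

Finally, $(Y,T^{e_1})$ is a nontrivial connected mixing $\mathbb Z$-system with full support. It has zero entropy by the spanning estimate in Section 1. This gives the last assertion of Theorem C.
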